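\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{mydef}{Definition}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{question}[mydef]{Question}

\newcommand{\w}{\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\spl}{\mathfrak{s}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\rest}{\upharpoonright}

\title[High dimensional sequential compactness in ZFC]{High dimensional sequential compactness:\\ a short construction in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$n$-sequentially compact space, almost disjoint family, Franklin space, bounding number.}
\subjclass[2020]{54A20, 03E02, 03E17, 54D30, 54D80}

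\begin{document}

\begin{abstract}
For each $n\geq 1$ we construct, in \textsf{ZFC}, an almost disjoint family whose Franklin space is $n$-sequentially compact but not $(n+1)$-sequentially compact. Corral, Guzm\'an and L\'opez-Callejas obtained such families from additional hypotheses, among them $\spl=\bb$. Our proof uses only Ramsey's theorem and one unbounded sequence of functions.
\end{abstract}

\maketitle

\section{Introduction}

Sequential compactness and Ramsey's theorem have a common generalization. Given an infinite $B\subseteq\w$ and a topological space $Z$, a function $f:[B]^n\to Z$ \emph{converges} to $p\in Z$ if each neighborhood of $p$ contains $f''[B\setminus F]^n$ for some finite $F$. This notion was considered for $n=2$ by Boja\'nczyk, Kopczy\'nski and Toru\'nczyk \cite{BKT}, and in general by Kubi\'s and Szeptycki \cite{KS}.

\begin{mydef}\cite{KS}
A space $Z$ is \emph{$n$-sequentially compact} if every $f:[\w]^n\to Z$ has a convergent restriction $f\rest[B]^n$ with $B$ infinite.
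\end{mydef}

For $n=1$ this is sequential compactness, and the property for $n+1$ implies the property for $n$. Kubi\'s and Szeptycki showed that the converse fails for $n=1$ and, under \textsf{CH}, for all $n$. They asked whether \textsf{CH} can be dropped. Their examples are Franklin spaces $\cF(\cA)$ of almost disjoint families, as are those of Corral, Guzm\'an and L\'opez-Callejas, who proved the following.

\begin{theorem}\cite{CGL}\label{old}
Let $n\geq1$.
\begin{enumerate}
\item If $\spl=\bb$, or if $\bb=\cc$, some almost disjoint family $\cA$ on $\w^{n+1}$ of size $\cc$ has an $n$-sequentially compact Franklin space that is not $(n+1)$-sequentially compact.
\item If $\diamondsuit(\bb)$ and $\dd=\w_1$ hold, there is such a family of size $\w_1$.
\end{enumerate}
\end{theorem}

The construction from $\bb=\cc$ was extended to barriers in \cite{barriers}. The main case of Theorem \ref{old} is $\spl=\bb$. Its proof in \cite{CGL} uses the Erd\H{o}s--Rado canonical theorem, a new sequence of splitting numbers, and combinatorial characterizations of $\max\{\bb,\spl\}$ and $\min\{\bb,\spl\}$. These feed a recursion, based on Shelah's method \cite{Shelah}, that handles the functions $f$ one at a time.

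We give a direct proof that needs none of these tools and no hypothesis: the conclusion of item (1) holds in \textsf{ZFC} (Theorem \ref{main}). This also answers the question of \cite{KS}, repeated in \cite{CGL}. The same lemmas give item (2) without $\diamondsuit(\bb)$ (Theorem \ref{small}).

The idea is to measure the gaps between consecutive coordinates of an $(n+1)$-tuple against an unbounded sequence of functions. A tuple depending on only $n$ variables must have a short gap, and after thinning it singles out one ordinal below $\bb$. An ordinal of countable cofinality supplies a new integer coordinate, so the measurement can be repeated. Repeating it $\w$ times produces enough sequences of ordinals to give each infinite $B$ its own, while a function of $n$ variables follows just one of them.

Two devices are borrowed from the theory of almost disjoint refinements of Balcar, Vojt\'a\v{s} and Simon (see \cite{BV} and \cite{BS}): working at the points of countable cofinality of an unbounded sequence, and assigning distinct branches of a tree to $\cc$ many sets. The second is also central to \cite{Shelah} and \cite{CGL}. Other debts are noted where they occur. We prove everything that we need from \cite{KS} and \cite{CGL}.

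\section{Preliminaries}\label{prelim}

Fix $n\geq 1$. The letters $B,H,X,Y$ stand for infinite subsets of $\w$, and ``almost all'' means ``all but finitely many''. Finite subsets of $\w$ are identified with their increasing enumerations. In particular, $N=[\w]^{n+1}$ is the set of increasing tuples $s=(s_0,\dots,s_n)$ in $\w^{n+1}$.

A statement about $a\in[X]^n$ holds \emph{eventually on $X$} if it holds for all $a\in[X\setminus F]^n$, for some finite $F$. The set $X$ \emph{decides} the statement if either it or its negation holds eventually on $X$. Both notions pass to infinite sets almost contained in $X$. Applying Ramsey's theorem repeatedly and taking a pseudointersection, we get:
\begin{itemize}
\item[(R)] Given countably many statements about $a\in[X]^n$, some $Y\subseteq X$ decides all of them.
\end{itemize}

For $\varphi,\psi\in\w^\w$, write $\varphi\leq^*\psi$ if $\varphi(k)\leq\psi(k)$ for almost all $k$. The least sizes of an unbounded and of a cofinal set in this order are $\bb$ and $\dd$. The cardinal $\bb$ is regular and uncountable (see \cite{Blass}). Fix an unbounded sequence $(h_\alpha:\alpha<\bb)$ of strictly increasing functions with $h_\alpha\leq^*h_\beta$ for $\alpha<\beta$. It is unbounded on every infinite set:
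\begin{itemize}
\item[(U)] If $\varphi:X\to\w$, then for every sufficiently large $\alpha<\bb$ there are infinitely many $x\in X$ with $\varphi(x)\leq h_\alpha(x)$.
\end{itemize}
Indeed, some $\alpha$ works, as otherwise $k\mapsto\varphi(\min(X\setminus k))$ would bound the sequence, and then every larger ordinal works too.

The next lemma is a special case of the theorem of Kubi\'s and Szeptycki on spaces of character less than $\bb$.

\begin{lemma}\cite{KS}\label{cube}
If $\alpha<\bb$ and $K\subseteq 2^\alpha$ is sequentially compact, then $K$ is $m$-sequentially compact for all $m\geq1$.
\end{lemma}

\begin{proof}
Assume this for $m$ and let $f:[\w]^{m+1}\to K$. By diagonalization, find $X$ such that $g(t)=\lim_{x\in X}f(t\cup\{x\})$ exists in $K$ for every $t\in[\w]^m$. Shrink $X$ so that $g\rest[X]^m$ converges to some $p\in K$. For $\xi<\alpha$ choose $\varphi_\xi\in\w^\w$ such that $f(t\cup\{x\})(\xi)=g(t)(\xi)$ whenever $x\in X$ and $x>\varphi_\xi(\max t)$. Let $\varphi$ be a $\leq^*$-bound for the $\varphi_\xi$, and take $Y\subseteq X$ with $\varphi(y)<y'$ for all $y<y'$ in $Y$. For each $\xi$, eventually on $Y$ we have $f(a)(\xi)=g(a\setminus\{\max a\})(\xi)=p(\xi)$.
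\end{proof}

A family $\cA$ of infinite subsets of $N$ is \emph{almost disjoint} if distinct members have finite intersection. Its \emph{Franklin space} is the compact Hausdorff space $\cF(\cA)=N\cup\cA\cup\{\infty\}$ with the following topology. Points of $N$ are isolated. A basic neighborhood of $A\in\cA$ is $\{A\}\cup(A\setminus F)$ with $F$ finite. A basic neighborhood of $\infty$ is obtained by removing finitely many points of $N$ and finitely many sets $\{A\}\cup A$.

We say that a function $f$ on $[X]^n$ \emph{almost avoids} a set $A$ on $Y\subseteq X$ if, for some finite $F$, we have $f(a)\notin A\setminus F$ eventually on $Y$. The following variant of the criteria in \cite{KS} and \cite{CGL} reduces our task to combinatorics.

\begin{lemma}\label{criterion}
Let $\cA$ be an almost disjoint family on $N$ such that:
\begin{enumerate}
\item\label{c1} each $A\in\cA$ has only finitely many elements with any given minimum;
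\item\label{c2} for every $B$ there is $A\in\cA$ with $A\cap[B]^{n+1}$ infinite;
\item\label{c3} for every $f:[X]^n\to N$ there is $Y\subseteq X$ on which $f$ almost avoids every member of $\cA$, with at most one exception.
\end{enumerate}
Then $\cF(\cA)$ is $n$-sequentially compact but not $(n+1)$-sequentially compact.
\end{lemma}

\begin{proof}
Consider the identity map $[\w]^{n+1}\to N$. Given $B$, take $A$ as in (\ref{c2}). For every finite $F$, the set $[B\setminus F]^{n+1}$ has infinitely many elements with the same minimum, so it is contained neither in a singleton nor in a member of $\cA$. By (\ref{c1}), it also meets $A$. Hence the restriction to $[B]^{n+1}$ converges neither to a point of $N\cup\cA$ nor to $\infty$.

Now let $f:[\w]^n\to\cF(\cA)$. By (R), some $X$ decides ``$f(a)\in N$'' and all the statements ``$f(a)=p$'' with $p$ in the range of $f$. If $f$ is eventually constant on $X$ we are done, so assume that $f$ is eventually outside each finite set. If $f$ is eventually outside $N$, it converges to $\infty$ on $X$. Otherwise we may assume $f''[X]^n\subseteq N$ and take $Y$ as in (\ref{c3}). On $Y$, the function $f$ is eventually outside each member of $\cA$, except possibly one, say $A$. Shrink $Y$ to decide ``$f(a)\in A$''. Then $f\rest[Y]^n$ converges to $A$ or to $\infty$.
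\end{proof}

\section{Rates of growth}\label{rates}

We attach ordinals to certain sets of tuples and show that, after thinning, only one of these ordinals matters to a given function of $n$ variables.

\begin{mydef}
A set $T\subseteq\w^{n+1}$ has \emph{rate} $\delta<\bb$ if:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{r1} for each $k\in\w$, almost all $t\in T$ have all their coordinates above $k$;
\item\label{r2} almost all $t\in T$ satisfy $t_1\leq h_\delta(t_0)$;
\item\label{r3} for each $\beta<\delta$ and $i<n$, almost all $t\in T$ satisfy $t_{i+1}>h_\beta(t_i)$.
\end{enumerate}
\end{mydef}

By \ref{r2} and \ref{r3}, sets of different rates have finite intersection.

The first lemma finds a short gap. It is related to the lemma of \cite{KS} on the ideal $\mathsf{FIN}^{n+1}$ and to the use of interval partitions in \cite{CGL}.

\begin{lemma}\label{gap}
Let $g_0,\dots,g_n:[X]^n\to\w$. There is $Y\subseteq X$ such that either some $g_i$ is bounded on $[Y]^n$, or there are $i<n$ and $\alpha<\bb$ with $g_{i+1}(a)\leq h_\alpha(g_i(a))$ for all $a\in[Y]^n$.
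\end{lemma}

\begin{proof}
Color each subset $\{c_0<a_1<c_1<\dots<a_n<c_n\}$ of $X$ by $(m_0,\dots,m_n)$, where
\[
m_i=|\{l\leq n:c_l\leq g_i(a_1,\dots,a_n)\}|.
\]
Let $H\subseteq X$ be homogeneous, with color $(m_0,\dots,m_n)$. Since $c_n$ can be taken arbitrarily large, every $m_i$ is at most $n$. For $y\in H\setminus\{\min H\}$, let $y^-$ and $y^+$ be its predecessor and successor in $H$. By (U), there is $\alpha$ such that $y^+\leq h_\alpha(y^-)$ for infinitely many $y$. Let $Y$ be an infinite set of such $y$, no two of them adjacent in $H$.

If some $m_i$ is $0$, then taking $c_0=\min H$ and $c_l=a_l^+$ for $l\geq1$ shows that $g_i(a)<\min H$ for all $a\in[Y]^n$. Otherwise the $n+1$ numbers $m_i$ lie in $\{1,\dots,n\}$, so $m_{i+1}\leq m_i$ for some $i<n$. Put $m=m_i$. Given $a\in[Y]^n$, take $c_l=a_{l+1}^-$ for $l<m$ and $c_l=a_l^+$ for $l\geq m$. By homogeneity, $a_m^-=c_{m-1}\leq g_i(a)$ and $g_{i+1}(a)<c_m=a_m^+$. Therefore
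\[
g_{i+1}(a)<a_m^+\leq h_\alpha(a_m^-)\leq h_\alpha(g_i(a)).\qedhere
\]
\end{proof}

The space $K$ in the next proof is a version of the space of Burke and van Douwen used in the last section of \cite{CGL}.

\begin{lemma}\label{decide}
Let $g_0,g_1:[X]^n\to\w$ and $\alpha<\bb$. Some $Y\subseteq X$ decides all the statements ``$g_1(a)\leq h_\beta(g_0(a))$'' with $\beta<\alpha$.
\end{lemma}

\begin{proof}
Identify subsets of $\alpha$ with points of $2^\alpha$. Let $e(x,y)=\{\beta<\alpha:y\leq h_\beta(x)\}$ and
\[
K=\{e(x,y):x,y\in\w\}\cup\{[\delta,\alpha):\delta\leq\alpha\}.
\]
We want $a\mapsto e(g_0(a),g_1(a))$ to converge on some $Y\subseteq X$. By Lemma \ref{cube}, it suffices to check that $K$ is sequentially compact.

A sequence of intervals $[\delta_k,\alpha)$ has a subsequence along which $\delta_k$ is nondecreasing, and this converges to $[\delta,\alpha)$, where $\delta$ is the supremum along the subsequence. For a sequence $e(x_k,y_k)$, we may assume that each of $x_k$ and $y_k$ is constant or tends to infinity. If $x_k$ is constant, the sequence is constant or converges to $\emptyset=[\alpha,\alpha)$. Suppose that $x_k\to\infty$. If no ordinal belongs to infinitely many $e(x_k,y_k)$, the limit is again $\emptyset$. Otherwise let $\delta$ be the least such ordinal. The terms that contain $\delta$ converge to $[\delta,\alpha)$, because $h_\delta\leq^*h_\beta$ for $\beta\geq\delta$.
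\end{proof}

\begin{proposition}\label{onerate}
For every $g:[X]^n\to\w^{n+1}$ there are $Y\subseteq X$ and $\delta<\bb$ such that, on $Y$, the function $g$ almost avoids every set that has a rate $\varepsilon\neq\delta$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{gap} to the coordinates $g_0,\dots,g_n$ of $g$. If one of them is bounded on $[Y]^n$, any $\delta$ works by \ref{r1}. Otherwise we have $i$ and $\alpha$ with $g_{i+1}(a)\leq h_\alpha(g_i(a))$ on $[Y]^n$. Shrink $Y$ as in Lemma \ref{decide}. Let $\delta$ be the least $\beta<\alpha$ such that $g_1(a)\leq h_\beta(g_0(a))$ eventually on $Y$, and let $\delta=\alpha$ if there is none.

Suppose that $T$ has rate $\varepsilon$. If $\varepsilon<\delta$, then $g_1(a)>h_\varepsilon(g_0(a))$ eventually on $Y$, and by \ref{r2} only finitely many elements of $T$ satisfy this inequality. If $\varepsilon>\delta$, note that for $j=0$ or for $j=i$ we have $g_{j+1}(a)\leq h_\delta(g_j(a))$ eventually on $Y$. By \ref{r3}, only finitely many elements of $T$ satisfy this inequality.
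\end{proof}

\section{$n$-sequentially compact spaces from \textsf{ZFC}}

There are only $\bb$ rates, and there are $\cc$ sets $B$ to take care of. We make room by repeatedly replacing the first coordinate of a tuple with a new one.

Let $E=\{\delta<\bb:\operatorname{cf}(\delta)=\w\}$, and for each $\delta\in E$ fix an increasing sequence $(\delta[j]:j\in\w)$ cofinal in $\delta$. Given $u:[\w]^2\to\w$ and $\delta\in E$, define $u^\delta:[\w]^2\to\w$ as follows, where $z=u(x,y)$:
\[
u^\delta(x,y)=
\begin{cases}
\min\bigl(\{z\}\cup\{j:y\leq h_{\delta[j]}(z)\}\bigr)&\text{if }y\leq h_\delta(z),\\
0&\text{otherwise.}
\end{cases}
\]
Note that $u^\delta\leq u$ pointwise. Call $u$ \emph{rich on $B$} if infinitely many values are each taken by $u$ infinitely often on $[B]^2$.

\begin{lemma}\label{step}
Let $u:[\w]^2\to\w$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{sa} If $\beta<\delta\in E$ and $u^\delta(x_k,y_k)\to\infty$, then for almost all $k$,
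\[
h_\beta(u(x_k,y_k))<y_k\leq h_\delta(u(x_k,y_k)).
\]
\item\label{sb} If $u$ is rich on $B$, then $u^\delta$ is rich on $B$ for unboundedly many $\delta\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{sa} The numbers $z_k=u(x_k,y_k)$ tend to infinity since $u^\delta\leq u$. Fix $j$ with $\beta<\delta[j]$. For large $k$ we have $u^\delta(x_k,y_k)>j$, and so $h_\beta(z_k)\leq h_{\delta[j]}(z_k)<y_k\leq h_\delta(z_k)$.

\ref{sb} For every $\beta<\bb$ there is $\beta'\in(\beta,\bb)$ such that
\begin{itemize}
\item[$(*)$] for infinitely many $z$, some $(x,y)\in[B]^2$ satisfies $u(x,y)=z$ and $h_\beta(z)<y\leq h_{\beta'}(z)$.
\end{itemize}
To see this, for each value $z$ taken infinitely often on $[B]^2$, choose $(x_z,y_z)\in[B]^2$ with that value and with $y_z>h_\beta(z)$. Then apply (U) to $z\mapsto y_z$.

Starting from any $\beta_0<\bb$, put $\beta_{k+1}=\beta_k'$ and $\delta=\sup_k\beta_k\in E$. Given $l\in\w$, choose $k$ and $m$ with $\delta[l]<\beta_k<\beta_{k+1}<\delta[m]$. All large $z$ satisfy $z>l$,
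\[
\max_{j\leq l}h_{\delta[j]}(z)\leq h_{\beta_k}(z)
\quad\text{and}\quad
h_{\beta_{k+1}}(z)\leq\min\{h_{\delta[m]}(z),h_\delta(z)\}.
\]
Thus $(*)$ for $\beta_k$ gives infinitely many $(x,y)\in[B]^2$ with $l<u^\delta(x,y)\leq m$, and some value above $l$ is taken infinitely often. Since $l$ was arbitrary, $u^\delta$ is rich on $B$.
\end{proof}

\begin{theorem}\label{main}
For each $n\geq1$ there is, in \textnormal{\textsf{ZFC}}, an almost disjoint family of size $\cc$ on $\w^{n+1}$ whose Franklin space is $n$-sequentially compact but not $(n+1)$-sequentially compact.
\end{theorem}

\begin{proof}
We build the family on $N$; any bijection carries it to $\w^{n+1}$. For $\sigma\in E^{<\w}$ define $u_\sigma:[\w]^2\to\w$ and $\pi_\sigma:N\to\w^{n+1}$ by
\[
u_\emptyset(x,y)=x,\qquad u_{\sigma\conc\delta}=(u_\sigma)^\delta,\qquad
\pi_\sigma(s)=(u_\sigma(s_0,s_1),s_1,\dots,s_n).
\]

\smallskip
\noindent\textbf{The family.}
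The function $u_\emptyset$ is rich on every $B$. By Lemma \ref{step}\ref{sb}, for each $B$ there are at least $\cc$ sequences $\tau\in E^\w$ such that every $u_{\tau\rest k}$ is rich on $B$. As there are only $\cc$ sets $B$, we can choose such a sequence $\tau_B$ for each of them so that $B\mapsto\tau_B$ is one-to-one.

Fix $B$, and let $\gamma<\bb$ be above all the terms of $\tau_B$. For each $k\in\w$ choose $s^k\in[B]^{n+1}$ with
\[
u_{\tau_B\rest k}(s^k_0,s^k_1)\geq k
\qquad\text{and}\qquad
s^k_{i+1}>h_\gamma(s^k_i)\ \text{ for }1\leq i<n.
\]
Richness provides the first two coordinates, and the others need only be large enough. Let
\[
A_B=\{s^k:k\in\w\}\qquad\text{and}\qquad\cA=\{A_B:B\in[\w]^\w\}.
\]
Since $u_\sigma\leq u_\emptyset$ for all $\sigma$, we have $s^k_0\geq k$. So $A_B$ is infinite, and conditions (\ref{c1}) and (\ref{c2}) of Lemma \ref{criterion} hold. Moreover:
\begin{itemize}
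\item[$(**)$] If $\sigma\conc\delta$ is an initial segment of $\tau_B$, then $\pi_\sigma$ is finite-to-one on $A_B$ and $\pi_\sigma''A_B$ has rate $\delta$.
\end{itemize}
Indeed, for $k>|\sigma|$,
\[
k\leq u_{\tau_B\rest k}(s^k_0,s^k_1)\leq (u_\sigma)^\delta(s^k_0,s^k_1)\leq u_\sigma(s^k_0,s^k_1)\leq s^k_0.
\]
Hence every coordinate of $\pi_\sigma(s^k)$ is at least $k$, which gives the first assertion and \ref{r1}. Lemma \ref{step}\ref{sa} gives \ref{r2} and the case $i=0$ of \ref{r3}. The other cases of \ref{r3} hold because $\delta<\gamma$.

\smallskip
\noindent\textbf{Almost disjointness.}
Let $B\neq B'$ and let $\sigma$ be the longest common initial segment of $\tau_B$ and $\tau_{B'}$. By $(**)$, the sets $\pi_\sigma''A_B$ and $\pi_\sigma''A_{B'}$ have different rates, so their intersection is finite. Since $\pi_\sigma$ is finite-to-one on $A_B$, the set $A_B\cap A_{B'}$ is finite too. In particular, $|\cA|=\cc$.

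\smallskip
\noindent\textbf{Condition (\ref{c3}).}
Let $f:[X]^n\to N$. We define $\tau\in E^\w$ and $X=X_0\supseteq X_1\supseteq\cdots$ recursively. Given $\tau\rest k$ and $X_k$, Proposition \ref{onerate} yields $X_{k+1}\subseteq X_k$ and $\tau(k)\in E$ such that, on $X_{k+1}$, the function $\pi_{\tau\rest k}\circ f$ almost avoids every set with rate in $E\setminus\{\tau(k)\}$. (If the ordinal given by the proposition is not in $E$, any $\tau(k)\in E$ will do.) Let $Y\subseteq X$ be a pseudointersection of the $X_k$.

Suppose that $\tau_B\neq\tau$. Let $k$ be the first place where they differ, and let $\sigma=\tau\rest k$. By $(**)$, the set $\pi_\sigma''A_B$ has rate $\tau_B(k)\neq\tau(k)$, so $\pi_\sigma\circ f$ almost avoids it on $Y$. As $\pi_\sigma$ is finite-to-one on $A_B$, it follows that $f$ almost avoids $A_B$ on $Y$. At most one $B$ has $\tau_B=\tau$, so (\ref{c3}) holds and Lemma \ref{criterion} completes the proof.
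\end{proof}

\section{Small $n$-sequentially compact spaces}

When $\bb=\dd$ no iteration is needed, and the family is given by a formula. The case $\dd=\w_1$ of the next theorem contains item (2) of Theorem \ref{old}.

\begin{theorem}\label{small}
$(\bb=\dd)$ For each $n\geq1$ there is an almost disjoint family of size $\bb$ whose Franklin space is $n$-sequentially compact but not $(n+1)$-sequentially compact.
\end{theorem}

\begin{proof}
Since $\bb=\dd$, the sequence fixed in Section \ref{prelim} can be chosen cofinal in $(\w^\w,\leq^*)$, with $h_\alpha(x)>x$ and $h_{\alpha+1}(x)\geq h_\alpha(h_\alpha(x))$ for all $\alpha$ and $x$. For $\alpha<\bb$ let
\[
A_\alpha=\{s\in N:h_\alpha(s_i)<s_{i+1}\leq h_{\alpha+1}(s_i)\text{ for all }i<n\}.
\]
Each $A_\alpha$ satisfies condition (\ref{c1}) of Lemma \ref{criterion} and has rate $\alpha+1$. Hence these sets have pairwise finite intersections, and Proposition \ref{onerate} gives (\ref{c3}).

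Given $B$, let $\nu(x)$ be the least element of $B$ above $x$, and take any $\alpha$ with $\nu\leq^*h_\alpha$. For all large $x$ we have $h_\alpha(x)<\nu(h_\alpha(x))\leq h_{\alpha+1}(x)$. Starting from any large $s_0\in B$ and putting $s_{i+1}=\nu(h_\alpha(s_i))$, we get an element of $A_\alpha\cap[B]^{n+1}$. This proves (\ref{c2}), and for $B=\w$ it shows that every $A_\alpha$ is infinite. So Lemma \ref{criterion} applies to $\{A_\alpha:\alpha<\bb\}$.
\end{proof}

These spaces have character $\bb$, the least possible by \cite{KS}. For $n=1$, a \textsf{ZFC} example of character $\bb$ appears in \cite{CGL}. Our construction leaves open the corresponding problem in higher dimensions, which is part of a question raised there.

\begin{question}
For $n\geq2$, does \textnormal{\textsf{ZFC}} provide a space of character $\bb$ that is $n$-sequentially compact but not $(n+1)$-sequentially compact?
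\end{question}

\end{document}
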